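\documentclass[amsmath,amssymb,aps,10pt,prd,nofootinbib,notitlepage,twocolumn,floatfix]{revtex4-2}
\usepackage{slashed}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=black,citecolor=red]{hyperref}
\newcommand{\rTC}{\rho_{\rm TC}}
\newcommand{\Mp}{\bar M_{\rm Pl}}

\begin{document}

\title{Thermo-Coupled Early Dark Energy at the Kination Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Early dark energy must supply about $10\%$ of the energy density near matter-radiation equality and be almost gone by recombination. A scalar coupled quadratically to a thermal relic loses its energy without the help of a bare potential, but only as $a^{-9/2}$ on average, and the absence of that potential is not radiatively stable. Here we improve the scaling to $a^{-6}$, the fastest possible, in a renormalizable model where the relic passes through an avoided level crossing and gives up its rest energy irreversibly. We bound the added density for an arbitrary coupling, including finite temperature and back-reaction, and show that the model attains the bound at all redshifts in the limit of a rapid crossing. In closed-form solutions that peak at the same time and height, the density left at recombination is $5$ to $15$ times smaller than for the quadratic coupling. A $\mathbb{Z}_N$ extension with $N\sim10^3$ holds the one-loop potential below the present dark energy density. These results concern the background evolution; a fit to cosmological data remains to be done.
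\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The Hubble constant inferred from the cosmic microwave background (CMB) in $\Lambda$CDM \cite{Planck} remains lower than the value measured with the Cepheid distance ladder \cite{Riess}. Early dark energy (EDE) addresses the discrepancy by briefly raising the expansion rate near matter-radiation equality (MRE), which shrinks the sound horizon \cite{Karwal,Poulin,Review}. The added energy must then disappear quickly, and this is usually arranged with a specially chosen scalar potential.

Kamionkowski and Mathur \cite{KM} proposed to do without the potential. In their thermo-coupled EDE (TCEDE), a neutrino mass depends quadratically on a massless scalar. The scalar oscillates in the potential supplied by the relic neutrinos, and the added density falls on average as $a^{-9/2}$. Their stated target is a decline from $\sim10\%$ of the total at equality to well below $1\%$ at recombination, but over that interval the $a^{-9/2}$ law reduces $10\%$ only to $2.7\%$.

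Two further difficulties have since become clear. Cooray and Melchiorri \cite{CM} fitted the quadratic model to current data and found that it does not raise $H_0$ beyond about $70\text{ km s}^{-1}\text{ Mpc}^{-1}$. In their fits the neutrinos are still feeding energy to the scalar at recombination. In addition, the vacuum loops of a non-relativistic fermion generically exceed the potential due to its relic density \cite{Bagherian}, so setting the bare potential to zero is itself a tuning.

In this work, we determine the best that any thermo-coupling can do and construct a model that does it. In the quadratic model, the relic regains its mass each time the scalar overshoots the minimum, so about half of the energy is stored in a form that dilutes slowly. An avoided level crossing prevents this. The relic emerges in a light state that is almost decoupled from the scalar, which then coasts freely. We obtain three results:
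\begin{enumerate}
\item With only Yukawa couplings and mass terms, the added density falls as $a^{-6}$ after the crossing, up to a remainder that we bound explicitly [Eq.~(\ref{eq:kination})].
\item For given relic abundance, initial mass and residual density at recombination, every TCEDE history lies below a single envelope [Eq.~(\ref{eq:envelope})]. Our model approaches this envelope arbitrarily closely, and so gives the greatest possible reduction of the sound horizon.
\item A discrete symmetry suppresses the one-loop potential exponentially, even though the relic loses nearly all of its mass [Eq.~(\ref{eq:Vbound})].
\end{enumerate}

Several ingredients have appeared elsewhere. Kination is a familiar way to remove EDE when a bare potential is available \cite{Poulin,ADE,Alexander}, and an abrupt transition is the basis of new EDE \cite{NEDE}. Field-dependent seesaw masses underlie mass-varying neutrinos \cite{FNW} and their application to EDE \cite{Gogoi}. The closest construction is that of Plestid and Tevosyan \cite{PT}, who derived the adiabatic transfer and the asymmetric relic potential for the two-state version of our mass matrix. They considered massive scalar dark matter, for which light relics turn the crossing into a reflecting wall. We remove the bare mass and approach the crossing from the heavy side. Related scalar-fermion dynamics is studied in Refs.~\cite{DS,DG,ST}. The percent-level ceiling found for neutrino-assisted EDE \cite{Sakstein,Gerhardinger} assumes that the field tracks a minimum, which ours does not. Finally, the cancellation of vacuum loops by a $\mathbb{Z}_N$ symmetry is due to Refs.~\cite{HillRoss,FHW,Hook}, and it has been combined with an unequally populated medium in Refs.~\cite{BCDH,DelaunayGreljo,DLYY}. What we add to it is a bound that holds through the level crossings.

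We define the model and establish its radiative stability in Sec.~\ref{sec:model}. In Sec.~\ref{sec:evol} we derive the general bounds and show how they are attained. We compare with the quadratic coupling in Sec.~\ref{sec:results} and conclude in Sec.~\ref{sec:conclusion}. Throughout, $\Mp=(8\pi G)^{-1/2}$.

\section{Model}
\label{sec:model}

We take a real scalar $\phi$ and three Dirac fermions $\Psi=(\psi_1,\psi_2,\psi_3)$, all neutral under the Standard Model (SM):
\begin{align}
\mathcal L&=\frac12(\partial\phi)^2+\bar\Psi\left(i\slashed\partial-\mathcal M\right)\Psi,\nonumber\\
\mathcal M&=\begin{pmatrix}m_h&\kappa&0\\ \kappa&x&\mu\\ 0&\mu&0\end{pmatrix},\qquad x=g\phi .
\label{eq:lagrangian}
\end{align}
The constants $m_h,\kappa,\mu,g$ are positive. The characteristic polynomial factorizes as
\begin{align}
\det(\mathcal M-m)&=-m(m_h-m)\left[x-X(m)\right],\nonumber\\
X(m)&\equiv m-\frac{\mu^2}{m}+\frac{\kappa^2}{m_h-m}.
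\label{eq:X}
\end{align}
On $0<m<m_h$, the function $X$ increases strictly from $-\infty$ to $+\infty$. There is therefore exactly one eigenvalue $m(\phi)$ in this interval, and it rises monotonically from $0$ to $m_h$. For small $\mu$ and $\kappa$ it consists of a lower plateau at $x<0$, a ramp $m\simeq x$ at $0<x<m_h$, and an upper plateau at $x>m_h$. Since $x\ge m-\mu^2/m$, we also have
\begin{equation}
m\le\min\left(\mu,\ \mu^2/|x|\right)\qquad\text{for }x\le0 .
\label{eq:light}
\end{equation}

We assume that only this eigenstate is populated, by a decoupled relic with number density $n\propto a^{-3}$. The particles follow the eigenstate adiabatically \cite{PT}.\footnote{For momenta $p\lesssim\mu$ this requires $|\dot x|\ll\mu^2$, and for larger momenta $|\dot x|\ll\mu^3/p$, with analogous conditions at the upper crossing. Our benchmark has $\mu\sim p\sim1$~eV and $|\dot x|\sim10^{-26}\text{ eV}^2$. Decays by scalar emission, and scalar-loop corrections to $\mathcal M$, are suppressed by $g^2<10^{-51}$.} A homogeneous scalar conserves their comoving momenta \cite{IK}, so the relic contributes the effective potential
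\begin{equation}
U(m,a)=n\left\langle\sqrt{p^2+m^2}-\sqrt{p^2+m_\psi^2}\right\rangle ,
\label{eq:U}
\end{equation}
where the brackets denote an average over momenta $p\propto1/a$. As in Ref.~\cite{KM}, we subtract the energy that the relic would have at its lowest mass $m_\psi$ and count it in the baseline cosmology. Equation~(\ref{eq:lagrangian}) has $m_\psi=0$, but we keep $m_\psi$ general so that our bounds also cover the SM neutrino.

Vacuum loops add a potential of order $m^4/16\pi^2$. Even for the $10$~eV neutrino of Ref.~\cite{KM} this is about $60\text{ eV}^4$, whereas $U\approx0.3\text{ eV}^4$ at MRE. To remove it, we introduce $N$ copies of $\Psi$ whose mass matrices $\mathcal M_k$ have
\begin{equation}
x_k=A\cos\left(\theta+\frac{2\pi k}{N}\right),\qquad\theta=\frac{\phi}{F}-\frac\pi2 .
\label{eq:xk}
\end{equation}
These are renormalizable Yukawa couplings to $\mathrm{Re}\,(e^{2\pi ik/N}\Phi)$, where $\Phi\propto Fe^{i\theta}$ is a complex scalar with a heavy radial mode. They respect a $\mathbb{Z}_N$ symmetry that shifts $\theta$ and permutes the copies. Only the copy $k=0$ is populated.\footnote{The symmetry should be broken by the state and not by the Lagrangian. For example, each copy may be produced by the decay of its own heavy field, with only one of these fields initially excited. Our bounds hold for any isotropic momentum distribution. We do not address quantum-gravitational violation of global symmetries.} For $|\phi|\ll F$ it obeys Eq.~(\ref{eq:lagrangian}) with $g=A/F$.

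All copies contribute to the one-loop potential,
\begin{equation}
V_1=-\frac{1}{4\pi^2}\int_0^\infty dq\,q^3\sum_{k=0}^{N-1}\ln\left|\det(\mathcal M_k-iq)\right|^2 ,
\end{equation}
where $q$ is the Euclidean momentum. We cannot expand in $A$, which is much larger than $\mu$. However, each determinant is linear in $x_k$ by Eq.~(\ref{eq:X}), so the sum can be done exactly, much as for a deconstructed Wilson line \cite{ACG}. In terms of the Chebyshev polynomial $T_N$,
\begin{equation}
\prod_{k=0}^{N-1}\left[\zeta-\cos\left(\theta+\frac{2\pi k}{N}\right)\right]=\frac{T_N(\zeta)-\cos N\theta}{2^{N-1}},
\end{equation}
since both sides are monic polynomials in $\zeta$ with the same roots. Dropping a $\theta$-independent constant, we find
\begin{equation}
V_1=-\frac{1}{4\pi^2}\int_0^\infty dq\,q^3\ln\left|1-\frac{\cos N\theta}{T_N\left(X(iq)/A\right)}\right|^2 .
\label{eq:Vexact}
\end{equation}

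To bound this expression, note that
\begin{equation}
\mathrm{Im}\,X(iq)=q+\frac{\mu^2}{q}+\frac{\kappa^2q}{m_h^2+q^2}\ge q+\frac{\mu^2}{q}\ge2\mu .
\end{equation}
If $\zeta=\cos(\alpha+i\beta)$, then $|\mathrm{Im}\,\zeta|\le\sinh|\beta|$ and $|T_N(\zeta)|=|\cos N(\alpha+i\beta)|\ge\sinh N|\beta|$. Hence
\begin{equation}
\left|T_N\right|\ge S(q)\equiv\sinh\left[N\,\mathrm{arsinh}\,\frac{q+\mu^2/q}{A}\right].
\end{equation}
Take $N\ge5$ large enough that $S(\mu)\ge2$. Using $\left|\ln|1-w|^2\right|\le4|w|$ for $|w|\le1/2$, we obtain
\begin{equation}
|V_1|\le\frac1{\pi^2}\int_0^\infty\frac{q^3\,dq}{S(q)}\simeq\frac{4\mu^4}{\pi^2}K_4\!\left(\frac{2N\mu}{A}\right).
\label{eq:Vbound}
\end{equation}
The last form holds for $A/\mu\ll N\ll(A/\mu)^3$, where $S\simeq\frac12e^{N(q+\mu^2/q)/A}$ over the range that dominates the integral, and $K_4$ is a modified Bessel function.

The bound is independent of the cutoff, of $m_h$ and of $\kappa$, and it falls as $e^{-2N\mu/A}$. The relic potential $U$ comes from one copy and is not suppressed. We may therefore neglect the bare potential consistently, and we work with Eq.~(\ref{eq:lagrangian}) from here on.

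\section{Cosmological Evolution}
\label{sec:evol}

We first allow an arbitrary smooth coupling $m(\phi)\ge m_\psi\ge0$. The scalar is released from rest at $\phi_0$, deep in the radiation era, and we write $m_0=m(\phi_0)$. It obeys
\begin{equation}
\frac{1}{a^3}\frac{d}{dt}\left(a^3\dot\phi\right)=-n\langle r\rangle\frac{dm}{d\phi},\qquad r\equiv\frac{m}{\sqrt{p^2+m^2}} .
\label{eq:eom}
\end{equation}
The added density is $\rTC=\rho_K+U$, with $\rho_K=\dot\phi^2/2$. Our bounds will not depend on the form of $a(t)$, so they include the back-reaction of $\rTC$ on the expansion.

Equation~(\ref{eq:U}) can be written as $U=n\int_{m_\psi}^m dm'\langle r\rangle$, with $r$ evaluated at $m'$. At fixed mass, $\partial r/\partial\ln a=r(1-r^2)$. The energy exchanged between the scalar and the relic cancels in $\rTC$, leaving
\begin{equation}
\frac{d\rTC}{d\ln a}=-6\rho_K-n\int_{m_\psi}^{m}dm'\left\langle r(2+r^2)\right\rangle .
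\label{eq:continuity}
\end{equation}
Because $0\le r\le1$, the dilution rate satisfies
\begin{equation}
2\le-\frac{d\ln\rTC}{d\ln a}\le6 .
\label{eq:rate}
\end{equation}
The upper limit is the usual one for a canonical scalar. To measure how closely it is approached, we rewrite Eq.~(\ref{eq:continuity}) as
\begin{equation}
\frac{d(a^6\rTC)}{d\ln a}=a^6n\int_{m_\psi}^{m}dm'\left\langle r(4-r^2)\right\rangle .
\label{eq:master}
\end{equation}
The function $r(4-r^2)$ increases from $0$ to $3$ on $[0,1]$. If $m\le m_1$ between $a_1$ and $a$, integration at constant $na^3$ gives
\begin{align}
0&\le\rTC(a)-\rTC(a_1)\frac{a_1^6}{a^6}\nonumber\\
&\le(m_1-m_\psi)\,n(a)\left(1-\frac{a_1^3}{a^3}\right).
\label{eq:twosided}
\end{align}

A second bound follows from the initial condition. Define $\tilde m(a)\ge m$ by $U(\tilde m,a)=\rTC$, so that $\tilde m=m_0$ initially and $\rho_K=n\int_m^{\tilde m}dm'\langle r\rangle$. Differentiating the definition and using Eq.~(\ref{eq:continuity}),
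\begin{equation}
\frac{\partial U}{\partial\tilde m}\frac{d\tilde m}{d\ln a}=-6\rho_K+n\int_m^{\tilde m}dm'\left\langle r(2+r^2)\right\rangle\le-3\rho_K .
\end{equation}
Thus $\tilde m$ never increases, and $\rTC\le U(m_0,a)$ at all times. Combining this with the first inequality of Eq.~(\ref{eq:twosided}), every TCEDE model obeys
\begin{equation}
\rTC(a)\le\min\left\{U(m_0,a),\ \rTC(a_*)\frac{a_*^6}{a^6}\right\}
\label{eq:envelope}
\end{equation}
before recombination, which occurs at $a_*$. The sound horizon decreases whenever density is added. A history that follows this envelope therefore has the smallest sound horizon allowed for the given relic, initial mass and residual density.

We now return to Eq.~(\ref{eq:lagrangian}). Since $dm/d\phi>0$ everywhere, Eq.~(\ref{eq:eom}) gives $\dot\phi<0$ at all times after release. The field never turns around, and the relic never regains its mass. Once $\phi$ has crossed zero, at $a=a_c$, Eqs.~(\ref{eq:light}) and (\ref{eq:twosided}) imply
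\begin{equation}
0\le\rTC(a)-\rTC(a_c)\frac{a_c^6}{a^6}\le\mu\,n(a) .
\label{eq:kination}
\end{equation}
This is the $a^{-6}$ law. Its remainder can be made as small as desired by lowering $\mu$. What happens before the crossing depends on whether the field starts on the ramp or on the upper plateau.

Suppose first that it starts on the ramp, in which case $\psi_1$ plays no role. The evolution has a closed form for $\mu,\kappa,p\ll m_0$, with $p$ evaluated near the crossing. Equation~(\ref{eq:eom}) integrates to $\dot\phi=-gnt$. To first order in the added density we may use the baseline expansion rate of matter and radiation, for which
\begin{equation}
dt=\frac{2\sqrt2}{H_{\rm MRE}}\,y\,ds,\qquad t=\frac{2\sqrt2\,(s-1)^2(s+2)}{3H_{\rm MRE}},
\label{eq:time}
\end{equation}
where $y=a/a_{\rm MRE}$ and $s=\sqrt{1+y}$. A second integration gives
\begin{align}
\phi_0-\phi&=\frac{8g\,n_{\rm MRE}}{3H_{\rm MRE}^2}\,L(s),\nonumber\\
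L(s)&=\ln\frac{s+1}{2}+\frac{s-1}{2(s+1)} .
\end{align}
Let $\lambda=nm_0/\rho_m$, where $\rho_m$ is the baseline matter density, and let $f$ be the ratio of $\rTC$ to the total baseline density. The crossing occurs when $L$ reaches $L_c=\phi_0^2/(4\lambda\Mp^2)$. Until then,
\begin{equation}
f=\frac{\lambda y}{1+y}\left[1-\frac{L(s)}{L_c}+\frac{(s-1)(s+2)^2}{6L_c(s+1)^3}\right],
\label{eq:framp}
\end{equation}
where the last term is the kinetic energy. This term stays finite at the crossing as $\mu\to0$, so Eq.~(\ref{eq:kination}) describes a substantial amount of energy. Afterward $f\propto1/[y^2(1+y)]$, and the field coasts according to
\begin{equation}
\frac{\phi}{\phi_0}=-\frac{(s_c-1)^2(s_c+2)}{L_c}\int_{s_c}^s\frac{ds'}{(s'^2-1)^2} .
\label{eq:coast}
\end{equation}

If the field instead starts on the upper plateau, it creeps toward the edge and then falls across a ramp of width $\Delta=m_h/g$. We now show that, for any chosen $a_c$, there are initial values $\phi_0$ for which
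\begin{equation}
\rTC(a)\ \longrightarrow\ \begin{cases}U(m_h,a)&a\le a_c\\ U(m_h,a_c)\,a_c^6/a^6&a\ge a_c\end{cases}
\label{eq:step}
\end{equation}
as $\Delta\to0$, uniformly on any finite interval after release. Since $a^6U$ increases with $a$, this history is exactly the envelope in Eq.~(\ref{eq:envelope}). The argument holds at fixed $\mu$ and $\kappa$, at any temperature, and with back-reaction included.

The mass is a fixed increasing function of $u=\phi/\Delta$. Since $0\le\rTC\le U(m_h,a)$, the expansion rate is bounded above and below independently of $\Delta$. If $u_0=0$, then $u(a_c)<0$. If $u_0$ is large enough, then $u(a_c)>0$, because $|\dot\phi|$ is bounded. By continuity, we can choose $u_0$ so that $u(a_c)=0$.

Fix a small $\eta>0$, and let $I$ be the compact interval of $u$ on which $m_\psi+\eta\le m\le m_h-\eta$. It contains $u=0$. On $I$, Eq.~(\ref{eq:eom}) gives $d(a^3|\dot u|)/dt\ge C/\Delta^2$, with $C>0$ independent of $\Delta$. The field therefore spends a time $O(\Delta)$ in $I$, around $a_c$. In particular, for small $\Delta$ it must have started above $I$.

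Before the field enters $I$, we have $U(m_h-\eta,a)\le\rTC\le U(m_h,a)$, and these limits differ by at most $n\eta$. While it is in $I$, Eq.~(\ref{eq:rate}) limits the fractional change of $\rTC$ to $O(\Delta)$. After it leaves, Eq.~(\ref{eq:twosided}) gives $a^{-6}$ dilution with a remainder of at most $n\eta$. Taking $\Delta\to0$ and then $\eta\to0$ establishes Eq.~(\ref{eq:step}).

This limit does not call for an exponentially special initial condition. Far along the plateau, $m\simeq m_h-\kappa^2/g\phi$, and the force from a cold relic is $-n\kappa^2/g\phi^2$. Rescaling Eq.~(\ref{eq:eom}) in the radiation era, where $nt^2\propto a$, then gives the power law $a_c\propto g\phi_0^3/\kappa^2$.

The envelope can also be reached with the SM neutrino as the relic. Placing the quadratic coupling on the Majorana mass of one right-handed neutrino in a seesaw gives a light mass of the form
\begin{equation}
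m(\phi)=m_\psi+\frac{m_h-m_\psi}{1+\phi^2/\Delta^2}.
\label{eq:seesaw}
\end{equation}
The proof above applies on $u<0$, with $a_c$ defined by $u(a_c)=-1$. The required $u_0$ exists by continuity between $u_0=-1$ and the static solution $u_0=0$. Equation~(\ref{eq:envelope}) is thus sharp for the relic used in Ref.~\cite{KM} as well. This version needs an initial value very close to the hilltop, and we do not claim that it is radiatively stable.

\section{Results and Discussion}
\label{sec:results}

We adopt $z_{\rm MRE}=3400$ and $z_*=1080$ as in Ref.~\cite{KM}, so that $y_*=3.15$. For any coupling, Eq.~(\ref{eq:twosided}) requires
\begin{equation}
\frac{f_*}{f_{\rm MRE}}\ge\frac{2}{y_*^2(1+y_*)}=0.049 .
\label{eq:ratio}
\end{equation}
Our model attains this value as $\mu\to0$ whenever the crossing occurs by MRE. A $10\%$ contribution at equality then falls to $0.49\%$ at recombination, compared with $2.7\%$ under the $a^{-9/2}$ law. No thermo-coupled model of the class considered in Sec.~\ref{sec:evol} can go lower.

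The $a^{-9/2}$ law is a cycle average, and the quadratic model need not complete a cycle before recombination \cite{CM}. A fairer comparison uses its full solution, in the same approximations as Eq.~(\ref{eq:framp}). For $m=m_0h^2$ with $h=\phi/\phi_0$, Eqs.~(\ref{eq:eom}) and (\ref{eq:time}) give
\begin{equation}
(s^2-1)h''+4sh'+bh=0,\qquad b=\frac{24\lambda\Mp^2}{\phi_0^2},
\end{equation}
where primes denote $d/ds$. This is the hypergeometric equation familiar from scalar-tensor cosmology \cite{DN}. Its regular solution and the resulting fraction are
\begin{align}
h&=\sum_{j\ge0}c_j\left(\frac{1-s}{2}\right)^j,\qquad\frac{c_{j+1}}{c_j}=\frac{j(j+3)+b}{(j+1)(j+2)},\nonumber\\
f&=\frac{\lambda y}{1+y}\left(h^2+\frac{y\,h'^2}{b}\right),
\label{eq:fquad}
\end{align}
with $c_0=1$. The series converges for $s<3$, which includes recombination.

For a ramp that is crossed at MRE, $L_c=0.274$. Equation~(\ref{eq:framp}) then peaks at $y\approx0.49$ with $f=0.185\lambda$, and we find $f_{\rm MRE}=0.104\lambda$ and $f_*=0.0051\lambda$. The quadratic solution peaks at the same time if $b=9$. Its peak value is $0.156\lambda$, and at recombination $h=0.046$, $h'=-0.266$ and $f_*=0.020\lambda$.

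Table~\ref{tab:compare} compares these histories with Eq.~(\ref{eq:step}). At equal peak height, the residual is smaller than for the quadratic coupling by a factor of about $5$ for a start on the ramp, and $15$ for a rapid fall from the plateau.

A narrower peak also has less effect on the sound horizon $r_s$. To first order in $f$, and with the other cosmological parameters fixed, the fractional reduction is
\begin{equation}
\delta\equiv-\frac{\delta r_s}{r_s}=\frac12\,\frac{\int_1^{s_*}ds\,f\,(1+R)^{-1/2}}{\int_1^{s_*}ds\,(1+R)^{-1/2}},
\label{eq:delta}
\end{equation}
where $R=0.20\,y$ is the baryon loading. This is the linearized form of the estimate of $\delta H_0/H_0$ used in Ref.~\cite{KM}. The last column of the table shows that the improvement survives at equal $\delta$, where the two factors are about $3.5$ and $6$.

\begin{table}[t]
\caption{Histories that peak at $y\approx0.49$ ($z\approx6900$), for a cold relic and to first order in $f$. The integrals in Eq.~(\ref{eq:delta}) were evaluated by hand quadrature of the closed forms. Thermal corrections, which matter for the few-eV neutrino in the fits of Ref.~\cite{CM}, are not included.}
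\label{tab:compare}
\begin{ruledtabular}
\begin{tabular}{lccc}
History & $f_*/f_{\rm peak}$ & $\delta/f_{\rm peak}$ & $f_*/\delta$\\
\hline
Quadratic, Eq.~(\ref{eq:fquad}) & 0.13 & 0.29 & 0.46\\
Ramp, Eq.~(\ref{eq:framp}) & 0.027 & 0.21 & 0.13\\
Rapid fall, Eq.~(\ref{eq:step}) & 0.0087 & 0.12 & 0.07\\
\end{tabular}
\end{ruledtabular}
\end{table}

As a benchmark, take a Fermi-Dirac relic with four degrees of freedom and temperature $T_\psi=0.465\,T_\nu$. It contributes $\Delta N_{\rm eff}=0.09$, and $m_0=67\lambda$~eV for $\Omega_mh^2=0.143$. A ramp with $\lambda=0.6$ and a crossing at MRE has
\begin{equation}
m_0=40\text{ eV},\quad\phi_0=0.81\Mp,\quad g=2\times10^{-26}.
\end{equation}
The fraction $f$ peaks at $11\%$ and falls to $0.3\%$ by recombination. The approximations behind these numbers are mild: the mean momentum at the crossing is $0.02\,m_0$, and back-reaction changes $H$ by less than $6\%$.

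We choose $\mu=0.5$~eV. By Eq.~(\ref{eq:coast}), the field reaches $x=-0.24\,m_0$ at $y=1.5$, after which Eq.~(\ref{eq:light}) gives $m\le0.026$~eV. Applying Eq.~(\ref{eq:twosided}) before and after that time limits the remainder in $f_*$ to about $0.07\%$ of the baseline density. The coasting ends near $x=-0.57\,m_0$, where the relic mass is about $0.01$~eV.

In the $\mathbb{Z}_N$ theory, this trajectory fits on a nearly linear part of Eq.~(\ref{eq:xk}) if $A=80$~eV, with the slope varying by less than $14\%$. For $N=2000$, Eq.~(\ref{eq:Vbound}) gives
\begin{equation}
|V_1|\lesssim1.2\times10^{-13}\text{ eV}^4 .
\end{equation}
This is less than $1\%$ of the present dark energy density, whereas a single copy would give about $10^4\text{ eV}^4$. The large number of copies is the price of radiative stability. Because they are empty, they do not contribute to $N_{\rm eff}$.

These results do not establish a better fit to the CMB. Most of the penalty found in Ref.~\cite{CM} comes from polarization at $200\le\ell\le400$, which depends on the perturbations as well as the background. Our model leaves the SM neutrinos untouched, but its relic clusters while heavy and feels a scalar force at least comparable to gravity on the ramp. Moreover, the lower limit in Eq.~(\ref{eq:rate}) shows that no choice of coupling reproduces the constant early density of axion-like EDE.

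\section{Conclusion}
\label{sec:conclusion}

The $a^{-9/2}$ scaling of thermo-coupled EDE is a consequence of the quadratic coupling, which repeatedly returns energy to the relic. We have shown that an avoided level crossing makes the transfer irreversible and gives $a^{-6}$ dilution from renormalizable interactions alone. In the limit of a rapid crossing, the model reaches the envelope that bounds all such histories. A discrete symmetry makes the neglect of the bare potential consistent at one loop.

The next step is a Boltzmann analysis. Equation~(\ref{eq:step}) is a useful place to begin, because for a given relic it depends only on the initial mass and the transition redshift. Since no other coupling removes the energy faster, a fit to this history would test whether the shortfall of the quadratic model comes from its slow decline or from features shared by all thermo-coupled models.

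\end{document}
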